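# One Bianchi operator for existence and uniqueness of the Ricci–Bourguignon flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Ricci–Bourguignon flow on a closed $n$-manifold has a unique short-time solution for every $\rho<1/(2(n-1))$. We replace DeTurck's gauge by the first-order operator that annihilates the velocity of the flow. One inequality, proved by integration by parts and Cauchy–Schwarz, then gives both existence and uniqueness. The proof needs no symbol matrices, no eigenvalues and no harmonic map heat flow.

## 1. Introduction

Let $M$ be a closed smooth manifold of dimension $n\ge2$. For $\rho\in\mathbb R$ and a Riemannian metric $g$, put
$$E(g)=-2(\operatorname{Ric}_g-\rho R_g\,g).$$
The flow $\partial_tg=E(g)$ was proposed by Bourguignon [3, Question 3.24]. Its basic theorem is due to Catino, Cremaschi, Djadli, Mantegazza and Mazzieri [4, Theorem 2.1].

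**Theorem 1.** *Let $\rho<\frac1{2(n-1)}$. For every smooth metric $g_0$ on $M$ there are $T>0$ and a smooth solution of*
$$\partial_tg=E(g),\qquad g(0)=g_0$$
*on $M\times[0,T]$. Two smooth solutions with the same initial metric agree as long as both are defined.*

### Previous proofs

The simplest earlier proof I know is that of [4]. It adds DeTurck's vector field [6] for the Ricci flow, writes the principal symbol as a block matrix, and finds the eigenvalues with a determinant lemma. These are positive, but the symbol is not positive definite on the whole range of $\rho$ (see the remark in Section 3). That route therefore also needs a change of fibre metric, or the theory of systems parabolic in Petrovskii's sense.

For uniqueness, [4] refers to Hamilton's argument [8]. One solves the harmonic map heat flow along each solution, checks that the maps remain diffeomorphisms, and transforms both solutions to the gauged system. One then applies uniqueness for that system and for an ODE, and continues in time. Catino and Mantegazza [5] write out these steps in their recent treatment of the endpoint $\rho=\frac1{2(n-1)}$. That endpoint is not part of Theorem 1 and is not considered here.

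For the Ricci flow ($\rho=0$), Kotschwar [10] proved uniqueness with an energy built from the Bianchi operator $\operatorname{div}-\frac12d\operatorname{tr}$. His argument uses the fact that this operator annihilates the velocity. For general $\rho$ it sends $E(g)$ to the third-order term $-(n-2)\rho\,dR$.

### What is new

Only the proof is new. It uses the operator
$$B_gh=(1-n\rho)\operatorname{div}_gh-\left(\tfrac12-\rho\right)d\operatorname{tr}_gh \tag{1}$$
both as the gauge and in the energy. The coefficients are chosen so that $B_gE(g)=0$, an integrability condition in the sense of Hamilton [7]. The new observation, Lemma 2, is that the same coefficients make the gauged linearization coercive in the ordinary $L^2$ product for every $\rho<\frac1{2(n-1)}$.

Existence then follows from DeTurck's pull-back, and uniqueness from one Gronwall inequality for the analogue of Kotschwar's energy. This removes the spectral computation, the need for a symmetrizer or Petrovskii theory, the second parabolic system, the appeal to parabolic uniqueness, and the continuation argument.

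Sections 2–4 contain the proof, and no result of [4] is used. The only parabolic input is the textbook existence theorem for strongly parabolic systems. The appendix proves that too, for readers who prefer not to cite it.

## 2. One identity and one inequality

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm of $g$. The constant $C$ may change from line to line. For a symmetric 2-tensor $h$ and a one-form $w$, set
$$(\operatorname{div}h)_j=\nabla^ih_{ij},\qquad (L_gw)_{ij}=\nabla_iw_j+\nabla_jw_i .$$
Thus $L_gw$ is the Lie derivative of $g$ along $w^\sharp$, and $(L_gw,h)=-2(w,\operatorname{div}h)$.

We have $\operatorname{tr}E(g)=-2(1-n\rho)R$. The contracted Bianchi identity gives $\operatorname{div}E(g)=-2(\frac12-\rho)\,dR$. Hence
$$B_gE(g)=0\qquad\text{for every metric } g. \tag{2}$$

Let $E'_g$ be the linearization of $E$ at $g$, and define
$$P_g=E'_g+L_gB_g .$$

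**Lemma 2.** *Let $c=\min\{1,\,1-2(n-1)\rho\}$. Every smooth symmetric 2-tensor $h$ satisfies*
$$(P_gh,h)\le-c\|\nabla h\|^2+C\|h\|^2, \tag{3}$$
*where $C$ depends only on $n$, $\rho$ and a bound for $|\operatorname{Rm}_g|$.*

The hypothesis of Theorem 1 says exactly that $c>0$.

*Proof.* Put $\delta=\operatorname{div}h$ and $\tau=\operatorname{tr}h$. Write $\simeq$ for equality up to an error bounded by $C\|h\|^2$. The first variation formulas for $\operatorname{Ric}$ and $R$ [2, Theorem 1.174] give
$$E'_gh=\Delta h+\nabla^2\tau-L_g\delta+2\rho\operatorname{div}(\delta-d\tau)\,g+\operatorname{Rm}*h,$$
where $\Delta=\nabla^i\nabla_i$ and $\operatorname{Rm}*h$ is a linear combination of contractions of $\operatorname{Rm}\otimes h$. Integrating by parts,
$$
\begin{aligned}
-(E'_gh,h)&\simeq\|\nabla h\|^2+(d\tau,\delta)-2\|\delta\|^2+2\rho(\delta-d\tau,d\tau),\\
-(L_gB_gh,h)&=2(1-n\rho)\|\delta\|^2-(1-2\rho)(d\tau,\delta).
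\end{aligned}
$$
Adding these gives
$$-(P_gh,h)\simeq\|\nabla h\|^2-2\rho\,Q,\qquad Q=(n-1)\|\delta\|^2+\|\delta-d\tau\|^2. \tag{4}$$
Since $Q\ge0$, this proves (3) when $\rho\le0$.

For $\rho>0$, let $K_{ijk}=\nabla_ih_{jk}-\nabla_jh_{ik}$. In an orthonormal frame, $(\delta-d\tau)_j=\sum_{i:\,i\ne j}K_{iji}$ is a sum of $n-1$ terms. Cauchy–Schwarz and $K_{iji}=-K_{jii}$ give
$$|\delta-d\tau|^2\le(n-1)\sum_{i,j:\,i\ne j}K_{iji}^2\le\frac{n-1}2|K|^2 .$$
Integrating by parts twice and commuting derivatives gives the classical Weitzenböck formula (cf. [1])
$$\tfrac12\|K\|^2=\|\nabla h\|^2-\int_M\nabla_ih_{jk}\nabla^jh^{ik}\simeq\|\nabla h\|^2-\|\delta\|^2 .$$
Therefore $Q\le(n-1)\|\nabla h\|^2+C\|h\|^2$, and (3) follows from (4). ∎

## 3. Existence

Call an operator $F$ from metrics to symmetric 2-tensors *quasilinear* if, in local coordinates,
$$F(g)=A(x,g)\,\partial^2g+b(x,g,\partial g) \tag{5}$$
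with $A$ and $b$ smooth. The operator $E$ is quasilinear. We use the following standard fact.

**Proposition 3.** *Suppose $F$ is quasilinear and its linearization $P$ at $g_0$ satisfies $(Ph,h)\le-c\|\nabla h\|^2+C\|h\|^2$ for all smooth $h$, with $c>0$. Then $\partial_tg=F(g)$, $g(0)=g_0$ has a smooth solution on $M\times[0,T]$ for some $T>0$.*

The hypothesis is strong ellipticity in Gårding's form. To recover the pointwise form, apply it to $h\cos Nf$ and $h\sin Nf$ for a smooth function $f$, add, divide by $N^2$, and let $N\to\infty$. So this is the usual existence theorem for strongly parabolic systems; see [9, Theorem 1.1], [11, Chapter 15], or the appendix.

*Proof of existence in Theorem 1.* Put
$$W(g)=B_g(g-g_0),\qquad F(g)=E(g)+L_gW(g).$$
In coordinates, $W(g)$ is affine in $\partial g$ with coefficients smooth in $(x,g)$, so $F$ is quasilinear. Since $g-g_0$ vanishes at $g=g_0$, the linearization of $F$ there is $P_{g_0}$. By Lemma 2 and Proposition 3, there is a smooth solution $\gamma$ of $\partial_t\gamma=F(\gamma)$, $\gamma(0)=g_0$ on some $[0,T]$.

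Let $\varphi_t$ be the flow of the time-dependent vector field $\gamma$-dual to $-W(\gamma)$, with $\varphi_0=\mathrm{id}$. It exists on $[0,T]$ because $M$ is closed. Then $g(t)=\varphi_t^*\gamma(t)$ satisfies $g(0)=g_0$ and
$$\partial_tg=\varphi_t^*\big(F(\gamma)-L_\gamma W(\gamma)\big)=\varphi_t^*E(\gamma)=E(g).\qquad∎$$

*Remark (not used in the proof).* Lemma 2 is false for the classical DeTurck gauge. In that gauge the symbol at the unit covector $e^1$ is $\sigma h=h-2\rho(\operatorname{tr}h-h_{11})g$. For $h=\operatorname{diag}((n-1)\rho,1,\dots,1)$,
$$\langle\sigma h,h\rangle=(n-1)\big(1-2(n-1)\rho-(n-1)\rho^2\big).$$
This is negative when $\rho$ is close to $\frac1{2(n-1)}$, and also when $\rho\le-3$.

## 4. Uniqueness

Let $g$ and $\hat g$ be smooth solutions on $M\times[0,T]$ with $g(0)=\hat g(0)$. Put
$$h=\hat g-g,\qquad w=B_gh .$$
Norms and covariant derivatives refer to $g(t)$. We write $\mathcal O$ for any term bounded pointwise by $C(|h|+|\nabla h|)$ on $M\times[0,T]$. The constants may depend on both solutions, each of whose derivatives is bounded by compactness. In particular, in a fixed finite atlas, a smooth function of $(x,g,\partial g)$ changes by $\mathcal O$ when $g$ is replaced by $\hat g$.

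Write $E$ in the form (5). Then
$$E(\hat g)-E(g)=A(x,g)\,\partial^2h+\big(A(x,\hat g)-A(x,g)\big)\partial^2\hat g+\mathcal O=E'_gh+\mathcal O .$$
By the definition of $P_g$, this says
$$\partial_th=P_gh-L_gw+\mathcal O. \tag{6}$$

Next, $B_g$ is a first-order linear operator whose coefficients are smooth functions of $(g,\partial g)$. Applying (2) to both $g$ and $\hat g$ gives
$$
\begin{aligned}
\partial_tw&=(\partial_tB_g)h+B_gE(\hat g)-B_gE(g)\\
&=(\partial_tB_g)h+(B_g-B_{\hat g})E(\hat g)=\mathcal O .
\end{aligned}\tag{7}
$$

Let $e(t)=\|h\|^2+\|w\|^2$. Differentiating the metric and the volume measure in these norms contributes at most $Ce$ to $e'$. By (6), (7) and Lemma 2,
$$
\begin{aligned}
e'&\le2(P_gh,h)+4(w,\operatorname{div}h)+C\|\nabla h\|\sqrt e+Ce\\
&\le-2c\|\nabla h\|^2+C\|\nabla h\|\sqrt e+Ce\\
&\le Ce,
\end{aligned}
$$
where the last step uses $c>0$ and Young's inequality. Since $e(0)=0$, Gronwall's inequality gives $e\equiv0$. Thus $g=\hat g$ on $[0,T]$, and Theorem 1 is proved. ∎

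## Appendix. Proof of the standard Proposition 3

This is the usual Galerkin argument (cf. [11, Chapter 15]), and no novelty is claimed for it.

All norms and derivatives refer to $g_0$. Use $u=g-g_0$ as the unknown and write $F(u)=A(x,u)\nabla^2u+b(x,u,\nabla u)$. Let $\Lambda=1-\Delta$. By elliptic regularity, $\|\Lambda^mu\|$ and $\|\Lambda^mu\|_{H^1}$ are equivalent to the $H^{2m}$ and $H^{2m+1}$ norms of $u$. We also use the Gagliardo–Nirenberg–Moser inequality [11, Chapter 13, §3]: if $\sup|U|\le1$, $p\geq1$ and $j_1+\dots+j_p\le s$, then
$$\big\|\,|\nabla^{j_1}U|\cdots|\nabla^{j_p}U|\,\big\|\le C\|U\|_{H^s}. \tag{8}$$

**Step 1: an a priori estimate.** We claim that there is $\varepsilon\in(0,\frac13)$ such that, for all $m\ge1$ and all smooth $u$,
$$\|u\|_{C^2}\le\varepsilon\quad\Longrightarrow\quad(\Lambda^mF(u),\Lambda^mu)\le C_m\big(1+\|\Lambda^mu\|^2\big). \tag{9}$$
Put $v=\Lambda^mu$ and $U=(u,\nabla u,\nabla^2u)$. Define $r$ by
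$$\Lambda^mF(u)=Pv+\big(A(x,u)-A(x,0)\big)\nabla^2v+r .$$
Explicitly, with $A=A(x,u)$ and $b=b(x,u,\nabla u)$,
$$r=\Lambda^mb+[\Lambda^m,A]\nabla^2u+A\,[\Lambda^m,\nabla^2]u-\big(P-A(x,0)\nabla^2\big)v .$$
In the first two terms, the first derivative to fall on $b$ or $A$ produces a smooth function of $(x,U)$, and at most $2m-1$ derivatives remain. The last two terms are combinations, with bounded coefficients, of derivatives of $u$ of order at most $2m+1$. So $|r|$ is bounded by a constant plus multiples of products as in (8), with $s=2m-1$. Hence
$$\|r\|\le C_m\big(1+\|v\|+\|\nabla v\|\big).$$
One integration by parts gives
$$\big|\big((A(x,u)-A(x,0))\nabla^2v,\,v\big)\big|\le C_0\,\varepsilon\big(\|\nabla v\|^2+\|v\|^2\big),$$
with $C_0$ independent of $m$. Fix $\varepsilon$ with $C_0\varepsilon\le c/2$. The hypothesis on $P$ now gives
$$(\Lambda^mF(u),v)\le-\tfrac c2\|\nabla v\|^2+C_m\big(1+\|v\|+\|\nabla v\|\big)\|v\|,$$
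and (9) follows from Young's inequality.

**Step 2: approximation.** Let $\Pi_N$ be the $L^2$-orthogonal projection onto the sum of the first $N$ eigenspaces of $\Lambda$. In this finite-dimensional space, solve the ODE
$$\partial_tu_N=\Pi_NF(u_N),\qquad u_N(0)=0.$$
Since $\Pi_N$ is self-adjoint and commutes with $\Lambda$, estimate (9) gives
$$\|\Lambda^mu_N(t)\|^2\le \exp(2C_mt)-1 \tag{10}$$
as long as $\|u_N\|_{C^2}\le\varepsilon$. Apply this for one $m$ with $2m>2+n/2$. By Sobolev embedding there is $T>0$, independent of $N$, such that $\|u_N\|_{C^2}$ cannot reach $\varepsilon$ on $[0,T]$. So every $u_N$ exists on $[0,T]$, and (10) holds there for all $m$.

Consequently $u_N$ and $\partial_tu_N$ are bounded in every $H^{2m}$, uniformly in $N$ and $t$. By the Rellich and Arzelà–Ascoli theorems, a diagonal subsequence converges to some $u$ in $C([0,T];H^{2m})$ for every $m$. Passing to the limit in $u_N(t)=\Pi_N\int_0^tF(u_N)$ gives $u(t)=\int_0^tF(u)$. Thus $\partial_tu=F(u)$ and $u(0)=0$. Differentiating this equation repeatedly in $t$ shows that $u$ is smooth on $M\times[0,T]$. Finally, $g_0+u$ is a metric because $|u|\le\varepsilon<1$. ∎
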